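\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand\R{{\mathbb R}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}

\begin{document}
\pagestyle{plain}

\title{A short proof of Irie's displacement energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irie proved that the unit disk cotangent bundle of an open Riemannian $n$-manifold $M$ has displacement energy at most $C_n r(M)$, where $r(M)$ is the inner radius. We give a short elementary proof, which yields $C_n=4n$. It uses a partition of unity and the invariance of the Hofer distance, and it needs neither a triangulation nor any estimate on derivatives of diffeomorphisms.
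\end{abstract}

\maketitle

\section{Introduction}

\subsection{Displacement energy}

We begin with Hofer's displacement energy \cite{Hofer}, in the conventions of \cite{Irie}. On a symplectic manifold $(X,\omega)$, a function $H\in C_c^\infty([0,1]\times X)$ determines vector fields $X_{H_t}$ by $\omega(X_{H_t},\,\cdot\,)=dH_t$, and these generate an isotopy $(\varphi_H^t)_{0\le t\le1}$ starting at the identity. Put
\[
\|H\|:=\int_0^1(\max H_t-\min H_t)\,dt .
\]
The \textit{displacement energy} of a compact set $A\subset X$ is
\[
e(A):=\inf\{\|H\| \mid H\in C_c^\infty([0,1]\times X),\ \varphi_H^1(A)\cap A=\emptyset\}.
\]
For a general subset of $X$ one takes the supremum over its compact subsets.

\subsection{Main result}

Throughout, $M$ is a Riemannian manifold of dimension $n\ge1$ with empty boundary. It need not be complete or connected. We give $T^*M$ the symplectic form $\sum_i dp_i\wedge dq_i$, and write $d(M)$ for the displacement energy in $T^*M$ of
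\[
D^*M:=\{(q,p)\in T^*M \mid |p|<1\}.
\]
The \textit{inner radius} of $M$ is
\[
r(M):=\sup_{L\subset M\text{ compact}}\ \max_{x\in L}\ \dist(x,M\setminus L).
\]

\begin{thm}\label{mainthm}
If $M$ is noncompact, then $d(M)\le 4n\,r(M)$.
\end{thm}

With an unspecified dimensional constant in place of $4n$, this is the main theorem of Irie's paper \cite[Theorem 1.1]{Irie}. Our contribution is the proof, together with the explicit constant.

\subsection{Notations}

$B(x:a)$ is the open metric ball in $M$ with center $x$ and radius $a$. The flow of a compactly supported vector field $Y$ on $M$ is denoted by $\phi_Y^t$. A \textit{cutoff function in} an open set $U$ is a smooth function with values in $[0,1]$ whose support is a compact subset of $U$.

A diffeomorphism $\psi$ of $M$ and a function $g\in C^\infty(M)$ induce symplectomorphisms of $T^*M$, the cotangent lift and the fiberwise translation:
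\[
\hat\psi(q,p):=\bigl(\psi(q),\,p\circ(d\psi_q)^{-1}\bigr),\qquad
\tau_g(q,p):=(q,\,p+dg_q).
\]

\subsection{Applications}

In \cite[Section 1.4]{Irie}, the bound on $d(M)$ is applied to symplectic embeddings, periodic billiard trajectories and geodesic loops. Those deductions use only the statement of the bound, so they can be based on the present proof, and their constants become explicit. For instance, a compact connected Riemannian $n$-manifold $N$ with nonempty boundary has a periodic billiard trajectory of length at most $4n\,r(\interior N)$. This consequence is not new: Irie \cite{Irie_Morse} later obtained $2(n+1)\,r(\interior N)$ by Morse theory on loop spaces.

\subsection{Relations to earlier work, and sharpness of Theorem \ref{mainthm}}

For open sets $U\subset\R^n$, Viterbo \cite{Viterbo} bounded the displacement energy of $D^*U$ in $T^*\R^n$ in terms of the volume of $U$. Irie \cite{Irie_cap, Irie_JSG} bounded a symplectic capacity of $D^*U$ in terms of $r(U)$. Such capacities bound displacement energy from below, so these results do not imply Theorem \ref{mainthm}.

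The only earlier proof of $d(M)\le C_n r(M)$ that we know is that of \cite{Irie}. Given a compact set $K\subset M$, it produces a function $g$ with $|dg|\ge2$ on $K$ and oscillation at most $C_nr(M)$, and it displaces by $\tau_g$. To find $g$, one constructs a Delaunay triangulation with uniformly thick simplices, thickens a spanning tree, and pushes the vertices out along the tree by a diffeomorphism with controlled Lipschitz constant.

We keep two ideas from that proof: displacing by a fiberwise translation, and moving $K$ off a fine net. However, we do not control the oscillation of $g$. The translations enter only by conjugation, which costs no energy. As a result, what matters about a diffeomorphism is how fast it moves points, and not how much it distorts the metric. Note that we bypass Irie's intermediate estimate on the oscillation (his bound on the \textit{width} of $M$), and do not reprove it.

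Our tools have the following sources. The Hofer distance between subsets was studied by Chekanov \cite{Chekanov} and Usher \cite{Usher}, and the cutoff in Lemma \ref{lem:lift} is a well-known device (see \cite[Proposition 1.2]{Usher}). The closest precedent for Section 3.2 is \cite[Proposition 2.1]{Usher}. There, fragmentation shows that if the images of a set at Hofer distance zero from it have no common point, then the distance vanishes on the whole orbit. Our argument is a quantitative counterpart of this for fiberwise translations, and it is related to the commutator and fragmentation arguments of \cite{EP, BIP}. Covers by $n+1$ families of small disjoint sets, as in Section 4.2, are classical in dimension theory \cite{Ostrand}. We obtain one from the standard additively weighted Voronoi cells.

\begin{rem}
The constant $4n$ is optimal for $n=1$, and no constant independent of $n$ is possible. To see this, let $\Delta:=\{q\in\R^n\mid q_i>0,\ \sum_i q_i<1\}$, so that $r(\Delta)=1/(n+\sqrt n)$. For $0<b<a$, the ball of radius $\sqrt{b/\pi}$ in $\R^{2n}$ embeds symplectically in $\Delta\times(0,a)^n$ (\cite{Traynor}; see also \cite[Lemma 4.2]{AVV}). By the energy-capacity inequality \cite[Chapter 5]{HZ}, its image has displacement energy at least $b$ in $\R^{2n}$. Since $D^*\Delta$ contains the product of $\Delta$ and an open cube of side $2/\sqrt n$, we get
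\[
d(\Delta)\ge 2/\sqrt n=2(\sqrt n+1)\,r(\Delta).
\]
Thus the best constant lies between $2(\sqrt n+1)$ and $4n$. This remark plays no role in the proof of Theorem \ref{mainthm}.
\end{rem}

\section{Slides of Riemannian manifolds}

In this section we define the diffeomorphisms that we use, and split Theorem \ref{mainthm} into a symplectic statement and a Riemannian statement.

\subsection{A definition}

\begin{defn}
A diffeomorphism of $M$ is an \textit{$\ell$-slide} if it can be written as $\phi_{Y_1}^{t_1}\circ\cdots\circ\phi_{Y_m}^{t_m}$, where the $Y_i$ are compactly supported vector fields with $|Y_i|\le1$, and $|t_1|+\cdots+|t_m|\le\ell$.
\end{defn}

An $\ell$-slide moves each point a distance at most $\ell$, but its derivative may be arbitrarily large. The composition of an $\ell$-slide and an $\ell'$-slide is an $(\ell+\ell')$-slide.

\subsection{Reduction of Theorem \ref{mainthm} to two propositions}

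For a nonempty compact set $K\subset M$ and $\ell>0$, consider the following conditions:
\begin{enumerate}
\item[(1)] Some $f\in C^\infty(M)$ has no critical point on $K$.
\item[(2)] There are $\ell$-slides $\psi_0,\ldots,\psi_n$ such that $\psi_0(K)\cap\cdots\cap\psi_n(K)=\emptyset$.
\end{enumerate}
For example, if $M$ is the interval $(-\ell,\ell)$, then (2) is achieved by sliding $K$ into the left half and into the right half.

\begin{propA}
If {\rm(1)} and {\rm(2)} hold, then $A:=\{(q,p)\in T^*M\mid q\in K,\ |p|\le1\}$ satisfies $e(A)\le4n\ell$.
\end{propA}

\begin{propB}
If $\ell>r(M)$, then {\rm(1)} and {\rm(2)} hold for every $K$.
\end{propB}

These are proved in Sections 3 and 4, which are independent of each other.

\begin{proof}[Proof of Theorem \ref{mainthm} from Propositions A and B]
There is nothing to prove if $r(M)=\infty$. Every compact subset of $D^*M$ lies in a set $A$ as in Proposition A. Hence $d(M)\le4n\ell$ for all $\ell>r(M)$.
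\end{proof}

\section{Proof of Proposition A}

\subsection{Hofer distance between compact sets}

For compact sets $A,B\subset T^*M$, put
\[
\delta(A,B):=\inf\{\|H\|\mid H\in C_c^\infty([0,1]\times T^*M),\ \varphi_H^1(A)=B\}\in[0,\infty].
\]
Clearly $e(A)\le\delta(A,B)$ whenever $A\cap B=\emptyset$.

Let $\Phi$ be any symplectomorphism of $T^*M$, with compact support or not. The isotopies $(\varphi_H^t)^{-1}$, $\varphi_H^t\circ\varphi_G^t$ and $\Phi\circ\varphi_H^t\circ\Phi^{-1}$ are generated by the compactly supported Hamiltonians
\[
-H_t\circ\varphi_H^t,\qquad H_t+G_t\circ(\varphi_H^t)^{-1},\qquad H_t\circ\Phi^{-1}.
\]
Therefore $\delta$ is symmetric, it satisfies the triangle inequality, and
\begin{equation}\label{eq:inv}
\delta(\Phi(A),\Phi(B))=\delta(A,B),\qquad e(\Phi(A))=e(A). \tag{$*$}
\end{equation}

\begin{lem}\label{lem:lift}
If $A\subset\{|p|\le1\}$ is compact and $\psi$ is an $\ell$-slide, then $\delta(A,\hat\psi(A))\le2\ell$.
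\end{lem}

\begin{proof}
For symplectomorphisms $\Phi$ and $\Psi$, the triangle inequality and \eqref{eq:inv} give
\[
\delta(A,\Phi\Psi(A))\le\delta(A,\Phi(A))+\delta(\Phi(A),\Phi\Psi(A))=\delta(A,\Phi(A))+\delta(A,\Psi(A)).
\]
So it suffices to treat $\psi=\phi_Y^t$ with $|Y|\le1$ and $|t|\le\ell$. Then $\hat\psi$ is the time-one map of the autonomous Hamiltonian $H(q,p):=-t\,p(Y(q))$. We have $|H|\le\ell$ on $A$. Since $H$ is preserved by its own flow, $|H|\le\ell$ on the compact set $A':=\bigcup_{0\le s\le1}\varphi_H^s(A)$.

Given $\eta>0$, let $\chi$ be a cutoff function in $\{|H|<\ell+\eta\}$ which equals $1$ near $A'$. Then $\varphi^1_{\chi H}(A)=\hat\psi(A)$ and $\|\chi H\|\le2(\ell+\eta)$. Let $\eta\to0$.
\end{proof}

\subsection{The displacement}

\begin{proof}[Proof of Proposition A]
Put $K_j:=\psi_j(K)$ and $A_j:=\hat\psi_j(A)$, so that $A_j$ is a compact set lying over $K_j$. By Lemma \ref{lem:lift},
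\[
\delta(A_{j-1},A_j)\le\delta(A_{j-1},A)+\delta(A,A_j)\le4\ell\qquad(1\le j\le n).
\]

Let $R$ be the maximum of $|p|$ on $A_0\cup A_n$. By (1), a large constant multiple $g$ of $f\circ\psi_0^{-1}$ satisfies $|dg|>2R$ on $K_0$. Hence
\[
A_0\cap\tau_g(A_n)=\emptyset .
\]

By (2), the open sets $M\setminus K_j$ cover $M$. Using a partition of unity, write $g=g_0+\cdots+g_n$, where $g_j$ vanishes near $K_j$. Then $\tau_{g_j}$ is the identity on $A_j$. Put
\[
T_j:=\tau_{g_0+\cdots+g_j},\qquad B_j:=T_j(A_j).
\]
We have $B_0=A_0$ and $B_n=\tau_g(A_n)$. For $j\ge1$ we also have $B_j=T_{j-1}(\tau_{g_j}(A_j))=T_{j-1}(A_j)$, so \eqref{eq:inv} gives
\[
\delta(B_{j-1},B_j)=\delta\bigl(T_{j-1}(A_{j-1}),T_{j-1}(A_j)\bigr)=\delta(A_{j-1},A_j)\le4\ell .
\]
As $B_0$ and $B_n$ are disjoint, we conclude that $e(A)=e(B_0)\le\delta(B_0,B_n)\le4n\ell$.
\end{proof}

\section{Proof of Proposition B}

In this section $r:=r(M)$ is finite. We fix a nonempty compact set $K\subset M$ and a compact set $L$ with $K\subset\interior L$. First we slide $K$ off a given finite set, which takes time $r$. If the finite set is a fine net, we can then enlarge the resulting holes in $n+1$ ways, in a very short time, so that together they cover everything.

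\subsection{Sliding off a finite set}

\begin{lem}\label{lem:finite}
For every finite set $S\subset M$ there is an $r$-slide $\sigma$ with $\sigma(K)\subset L\setminus S$.
\end{lem}

\begin{proof}
Put $\Omega:=\interior L$ and $\rho(x):=\dist(x,M\setminus L)=\dist(x,M\setminus\Omega)$. Then $\rho\le r$, and $\eta:=\min_K\rho$ is positive.

For each $x\in S\cap\Omega$, choose a shortest curve $\gamma_x:[0,\rho(x)]\to L$ from $x$ to $M\setminus\Omega$, parametrized by arc length. It exists by the Arzel\`a--Ascoli theorem, because a curve stopped when it first reaches $M\setminus\Omega$ lies in the compact set $L$. It is a geodesic, and $\rho(\gamma_x(t))=\rho(x)-t$. Thus $\Gamma_x:=\gamma_x\bigl([0,\rho(x))\bigr)$ is an embedded arc, closed in $\Omega$.

Any two of these arcs are disjoint or nested. Indeed, suppose that $x\ne y$, $\rho(x)\ge\rho(y)$ and $z\in\Gamma_x\cap\Gamma_y$. Then $z\neq x$, since $\rho<\rho(y)$ on $\Gamma_y\setminus\{y\}$. Following $\gamma_x$ up to $z$ and $\gamma_y$ afterwards gives a shortest curve from $x$ to $M\setminus\Omega$, which cannot have a corner. So the two geodesics have the same velocity at $z$, and $\Gamma_y\subset\Gamma_x$.

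Hence $\Gamma:=\bigcup_x\Gamma_x$ is a finite disjoint union of such arcs. Near each point of $\Gamma$, their velocity field extends to a unit vector field. A partition of unity then gives an extension to $\Omega$ of norm at most $1$. Multiply it by a cutoff function in $\Omega$ which equals $1$ on the compact set $\{\rho\ge\eta\}$, and call the result $Y$.

The forward trajectory of a point of $S\cap\Omega$ stays in $\Gamma$. Along it $\rho$ never increases, and $\rho$ decreases at unit rate as long as $\rho\ge\eta$. At time $r$ we therefore have $\rho<\eta$, so the trajectory is outside $K$. The points of $S\setminus\Omega$ are fixed and lie outside $K$. Thus $\phi_Y^r(S)\cap K=\emptyset$. Since the flow preserves $\Omega$, we can take $\sigma:=\phi_Y^{-r}$.
\end{proof}

\subsection{Enlarging the holes}

\begin{lem}\label{lem:holes}
For every $\ep>0$ there is a finite set $S\subset M$ with the following property. For every compact set $C\subset L\setminus S$, there are $\ep$-slides $\kappa_0,\ldots,\kappa_n$ such that $\kappa_0(C)\cap\cdots\cap\kappa_n(C)=\emptyset$.
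\end{lem}

\begin{proof}
After decreasing $\ep$, we may assume that $L':=\{x\in M\mid\dist(x,L)\le\ep\}$ is compact, and that the injectivity radius exceeds $\ep$ at every point of $L'$. Choose $S=\{s_1,\ldots,s_m\}\subset L'$ so that the balls $B(s_i:\ep/2)$ cover $L'$. The function $u_i:=\min\{\dist(s_i,\,\cdot\,),\ep\}$ is $1$-Lipschitz on $M$, and it is smooth with unit gradient on $B(s_i:\ep)\setminus\{s_i\}$.

For $0<t<\ep/(2m)$, define open sets
\[
V_i(t):=\{x\in B(s_i:\ep)\mid u_i(x)+it<u_k(x)+kt\ \text{ for all }k\ne i\}.
\]
For fixed $t$ they are pairwise disjoint. Each $V_i(t)$ is \textit{star-shaped}, meaning that it contains the radial geodesic from each of its points to $s_i$. This is because $u_i$ decreases at unit rate along that geodesic, and no $u_k$ decreases faster.

\textbf{Step 1:} \textit{There are $t_0,\ldots,t_n$ such that the sets $V_i(t_j)$ $(1\le i\le m,\ 0\le j\le n)$ cover $L'$.}

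For $x\in L'$, the minimum of $u_i(x)+it$ over $i$ is less than $\ep$. If it is attained by only one $i$, then $x\in V_i(t)$. So if $x\notin\bigcup_iV_i(t)$, then
\[
t=u_{ik}(x):=\frac{u_i(x)-u_k(x)}{k-i}\qquad\text{for some }i\ne k .
\]
Consequently, any $(t_0,\ldots,t_n)$ for which the covering fails lies in the image of one of the finitely many Lipschitz maps $(u_{i_0k_0},\ldots,u_{i_nk_n}):M\to\R^{n+1}$. These images have measure zero, since $\dim M=n$. Thus almost every choice works.

\textbf{Step 2:} \textit{Construction of $\kappa_j$.}

Choose compact sets $P_{ij}\subset V_i(t_j)$ which still cover $L'$. By adding radial geodesics we may assume that they are star-shaped. Given $C$, choose $\eta>0$ so that all the balls $B(s_i:\eta)$ miss $C$. Let $\chi_{ij}$ be a cutoff function in $V_i(t_j)\setminus\{s_i\}$ which equals $1$ on $P_{ij}\setminus B(s_i:\eta)$, and put
\[
Y_j:=-\sum_i\chi_{ij}\nabla u_i,\qquad\kappa_j:=\phi_{Y_j}^{-\ep}.
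\]
The summands have disjoint supports, so $|Y_j|\le1$ and $\kappa_j$ is an $\ep$-slide.

Under the flow of $Y_j$, a point of $P_{ij}$ moves radially towards $s_i$, at unit speed as long as it is outside $B(s_i:\eta)$. Hence $\phi_{Y_j}^{\ep}(P_{ij})\subset B(s_i:\eta)\subset M\setminus C$, which means that $\kappa_j(C)\cap P_{ij}=\emptyset$. Since the $P_{ij}$ cover $L'$, the set $\bigcap_j\kappa_j(C)$ is disjoint from $L'$. It is also contained in $L'$, because $C\subset L$ and $\kappa_j$ moves points by at most $\ep$. So it is empty.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition B]
(1): Take any Morse function $F$ on $M$. It has finitely many critical points in $L$. By Lemma \ref{lem:finite}, there is a diffeomorphism $\sigma'$ of $M$ such that $\sigma'(K)$ lies in $L$ and contains none of them. Then $f:=F\circ\sigma'$ has no critical point on $K$.

(2): Put $\ep:=\ell-r$ and take $S$ as in Lemma \ref{lem:holes}. Lemma \ref{lem:finite} gives an $r$-slide $\sigma$ with $C:=\sigma(K)\subset L\setminus S$. Let $\kappa_0,\ldots,\kappa_n$ be the $\ep$-slides which Lemma \ref{lem:holes} provides for $C$. Then the maps $\psi_j:=\kappa_j\circ\sigma$ are $\ell$-slides, and $\bigcap_j\psi_j(K)=\bigcap_j\kappa_j(C)=\emptyset$.
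\end{proof}

\begin{thebibliography}{99}

\bibitem{AVV} S. Achig-Andrango, R. Vianna, A. Vicente, \textit{On singular Lagrangian fibrations and applications to symplectic embeddings I}, arXiv:2506.01556.

\bibitem{BIP} D. Burago, S. Ivanov, L. Polterovich, \textit{Conjugation-invariant norms on groups of geometric origin}, Groups of diffeomorphisms, Adv. Stud. Pure Math. 52 (2008), 221--250.

\bibitem{Chekanov} Yu. Chekanov, \textit{Invariant Finsler metrics on the space of Lagrangian embeddings}, Math. Z. 234 (2000), 605--619.

\bibitem{EP} Y. Eliashberg, L. Polterovich, \textit{Bi-invariant metrics on the group of Hamiltonian diffeomorphisms}, Internat. J. Math. 4 (1993), 727--738.

\bibitem{Hofer} H. Hofer, \textit{On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 25--38.

\bibitem{HZ} H. Hofer, E. Zehnder, \textit{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, Basel, 1994.

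\bibitem{Irie_cap} K. Irie, \textit{Symplectic capacity and short periodic billiard trajectory}, Math. Z. 272 (2012); arXiv:1010.3170.

\bibitem{Irie} K. Irie, \textit{Displacement energy of unit disk cotangent bundles}, Math. Z. 276 (2014); arXiv:1106.2199.

\bibitem{Irie_JSG} K. Irie, \textit{Symplectic homology of disc cotangent bundles of domains in Euclidean space}, J. Symplectic Geom. 12 (2014); arXiv:1211.2184.

\bibitem{Irie_Morse} K. Irie, \textit{Periodic billiard trajectories and Morse theory on loop spaces}, Comment. Math. Helv. 90 (2015); arXiv:1403.1953.

\bibitem{Ostrand} P. A. Ostrand, \textit{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem{Traynor} L. Traynor, \textit{Symplectic packing constructions}, J. Differential Geom. 42 (1995), 411--429.

\bibitem{Usher} M. Usher, \textit{Observations on the Hofer distance between closed subsets}, Math. Res. Lett. 22 (2015); arXiv:1409.2577.

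\bibitem{Viterbo} C. Viterbo, \textit{Metric and isoperimetric problems in symplectic geometry}, J. Amer. Math. Soc. 13 (2000), 411--431.

\end{thebibliography}

\end{document}
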